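\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\cc{{\mathbb{C}}}
\newcommand\hh{{\mathbb{H}}}
\newcommand\pp{{\mathbb{P}}}
\newcommand\sO{{\mathcal O}}
\newcommand\sP{{\mathcal P}}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\MLdeg}{MLdeg}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\DR}{DR}

\title[Maximum likelihood degree and Euler operators]{The maximum likelihood degree and Euler operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maximum likelihood degree counts the solutions of the likelihood equations of an algebraic statistical model. Budur and Wang showed that it never exceeds the signed Euler characteristic of the intersection cohomology of the model. We give a short proof of their theorem which needs no index formula and no characteristic cycles. The Riemann--Hilbert correspondence turns the statement into one about a module over the polynomial ring of Euler operators, and two elementary lemmas finish the proof.
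\end{abstract}

\maketitle

\section{Maximum likelihood degree}

To fit a statistical model to discrete data $\lambda_1,\ldots,\lambda_n$, one looks for the critical points of the likelihood function $p_1^{\lambda_1}\cdots p_n^{\lambda_n}$ on the model. When the model is algebraic, the number of complex critical points measures how hard this problem is. This note gives a simple proof of a topological upper bound for that number.

The invariant goes back to \cite{CHKS}, and we use it in the form given in \cite{Hu}. Write $G=(\cc^*)^n$, with coordinates $p_1,\ldots,p_n$, and for $\lambda\in\cc^n$ put
$$
\omega_\lambda=\lambda_1\frac{dp_1}{p_1}+\cdots+\lambda_n\frac{dp_n}{p_n}.
$$
Subvarieties are always closed, and $X_{\reg}$ is the smooth locus of $X$.

\begin{defn}
The \textbf{maximum likelihood degree} $\MLdeg(X)$ of an irreducible subvariety $X\subset G$ is the number of points $x\in X_{\reg}$ such that $\omega_\lambda$ vanishes on $T_xX$, for generic $\lambda\in\cc^n$.
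\end{defn}

If $X$ is smooth of dimension $d$, then $\MLdeg(X)=(-1)^d\chi(X)$; see \cite{FK,Hu}, and \cite{LMW} for a proof by Morse theory. Huh and Sturmfels \cite[Conjecture 1.8]{HS} expected the inequality $\MLdeg(X)\leq(-1)^d\chi(X)$ to hold for singular models. Budur and Wang \cite{BW} disproved this, and showed that intersection cohomology gives a correct bound. Let $\IC(\cc_X)$ be the intersection complex of $X$, normalized to be the constant sheaf in degree $0$ on $X_{\reg}$, so that
$$
\chi(\IC(\cc_X))=\sum_i(-1)^i\dim IH^i(X,\cc).
$$

\begin{theorem}[{\cite[Theorem 1.4]{BW}}]\label{main}
Every irreducible $d$-dimensional subvariety $X\subset(\cc^*)^n$ satisfies
$$
(-1)^d\chi(\IC(\cc_X))\geq\MLdeg(X).
$$
\end{theorem}

The proof in \cite{BW} combines the effectivity of the characteristic cycle of a perverse sheaf with the index formula of Franecki and Kapranov \cite{FK}. That formula rests on Kashiwara's index theorem on $\pp^n$ and on the theorem of Ginzburg \cite{Gi} and Schmid--Vilonen \cite{SV} which computes the characteristic cycle of a direct image under an open embedding as a limit of Lagrangian cycles. Wu and Zhou \cite{WZ} later derived the formula from a logarithmic index theorem.

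We use none of these results. We do not recover the index formula either: the point is that the inequality is much easier than the equality. Our one deep input is the Riemann--Hilbert correspondence in its textbook form, which represents the intersection complex by a $D$-module $M$. We regard $M$ as a module over the commutative ring generated by the Euler operators $p_i\,\partial/\partial p_i$. A commutator computation produces $\MLdeg(X)$ linearly independent elements of $M$, and a Koszul complex shows that each of them contributes to the Euler characteristic.

Viewing $M$ in this way is the algebraic Mellin transform of Loeser and Sabbah \cite{LS1,LS2}, who identified the rank of this module with the Euler characteristic; see also \cite{BBKP}. Lemma \ref{koszul} below is an elementary version of the part of their theory that we need. The closest predecessor of Lemma \ref{independent} that we know is the work of Matsubara-Heo and Telen \cite{MT} on complements of hypersurfaces in a torus. They lift bases of the coordinate ring of the critical points to bases of twisted cohomology, using Huh's theorem to compare dimensions. Here we prove linear independence directly, so nothing is required of the singularities of $X$ or of its behavior at infinity.

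\section{Euler operators}

We first recall the Riemann--Hilbert correspondence. Then we prove the two lemmas, and deduce Theorem \ref{main} from them.

Let $Y$ be a smooth complex algebraic variety of dimension $n$, and let $M$ be an algebraic left $D_Y$-module. Write $\DR(M)$ for the analytic de Rham complex of $M$, placed in degrees $-n,\ldots,0$.

\begin{theorem}[{\cite[Theorems 7.2.5 and 7.1.1]{HTT}}]\label{RH}
The functor $\DR$ is an equivalence from regular holonomic $D_Y$-modules to algebraically constructible perverse sheaves on $Y$. It commutes with the direct image to a point: for regular holonomic $M$,
$$
\hh^k(Y,\Omega^\bullet_Y\otimes M)\cong\hh^{k-n}(Y^{\an},\DR(M)).
$$
\end{theorem}

Since $G$ is affine, we identify $D_G$-modules with modules over the ring $D$ generated by
$$
\sO=\cc[p_1^{\pm1},\ldots,p_n^{\pm1}]\qquad\text{and}\qquad\theta_i=p_i\frac{\partial}{\partial p_i},\quad i=1,\ldots,n.
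$$
The Euler operators $\theta_i$ commute, and generate a polynomial ring $R=\cc[\theta_1,\ldots,\theta_n]\subset D$. The first lemma is where the likelihood equations enter. Its commutator formula is the usual description of the principal symbol of a differential operator.

\begin{lemma}\label{independent}
Let $X\subset G$ be an irreducible subvariety with ideal $I\subset\sO$, and let $N=\MLdeg(X)$. Let $m$ be an element of a $D$-module whose annihilator in $\sO$ is $I$. Then there are $g_1,\ldots,g_N\in\sO$ such that $g_1m,\ldots,g_Nm$ are linearly independent over $R$.
\end{lemma}

\begin{proof}
We may assume $N>0$. The set
$$
\Lambda=\{(x,\lambda)\in X_{\reg}\times\cc^n\mid\omega_\lambda\text{ vanishes on }T_xX\}
$$
is the conormal bundle of $X_{\reg}$, so it is irreducible of dimension $n$. The generic fiber of $\Lambda\to\cc^n$ has $N$ points. Hence the function field $\cc(\Lambda)$ has degree $N$ over $\cc(\lambda)=\cc(\lambda_1,\ldots,\lambda_n)$. This finite extension is generated by $p_1,\ldots,p_n$, so it has a basis $g_1,\ldots,g_N$ consisting of monomials in the $p_i$.

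Suppose that $Qm=0$, where $Q=\sum_j a_j(\theta)g_j\in D$ and the polynomials $a_j$ are not all zero. Let $r$ be the largest of their degrees, and let $b_j$ be the homogeneous part of degree $r$ of $a_j$.

Fix $(x,\lambda)\in\Lambda$. As $x$ is a smooth point of $X$, the conormal vector $\omega_\lambda(x)$ equals $dh(x)$ for some $h\in I$. In other words, $\theta_i(h)$ takes the value $\lambda_i$ at $x$. Consider the derivation $\delta(A)=Ah-hA$ of $D$. It kills $\sO$ and sends $\theta_i$ to the function $\theta_i(h)$, so the Leibniz rule gives
$$
\delta^r(Q)=r!\sum_j b_j\big(\theta_1(h),\ldots,\theta_n(h)\big)\,g_j\in\sO.
$$
Since $hm=0$, the equality $Am=0$ implies $\delta(A)m=0$. Thus the function $\delta^r(Q)$ kills $m$, and therefore lies in $I$. Evaluating it at $x$, we get
$$
\sum_j b_j(\lambda)\,g_j(x)=0.
$$
This holds at every point of $\Lambda$, and the $b_j$ are not all zero. It contradicts the independence of the $g_j$ over $\cc(\lambda)$.
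\end{proof}

For an $R$-module $M$ and $s\in\cc^n$, let $K_s(M)$ be the Koszul complex of the operators $\theta_i+s_i$. It has $M\otimes\bigwedge^k\cc^n$ in degree $k$, and its differential is
$$
u\otimes\eta\longmapsto\sum_i(\theta_i+s_i)u\otimes e_i\wedge\eta,
$$
where $e_1,\ldots,e_n$ is the standard basis of $\cc^n$. Denote its cohomology by $H^k_s(M)$. Recall that each $\theta_i+s_i$ acts by zero on $H^k_s(M)$, and that $H^k_s(R)$ is $\cc$ for $k=n$ and zero otherwise.

\begin{lemma}\label{koszul}
Let $M$ be a countably generated $R$-module containing $N$ linearly independent elements. Then there is $s\in\cc^n$ such that $H^k_s(M)=0$ for $k\neq n$, and $\dim H^n_s(M)\geq N$.
\end{lemma}

\begin{proof}
Choose generators $u_1,u_2,\ldots$ of $M$ whose first $N$ terms are linearly independent. Put $M_0=0$ and $M_j=Ru_1+\cdots+Ru_j$. Then $M_j/M_{j-1}\cong R/J_j$ for an ideal $J_j$, which is zero for $j\leq N$. Whenever $J_j\neq0$, pick a nonzero $f_j\in J_j$. Countably many hypersurfaces do not cover $\cc^n$, so there is an $s$ with $f_j(-s)\neq0$ for all these $j$.

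If $J_j\neq0$, then $f_j$ acts on $H^k_s(R/J_j)$ both by zero and by the nonzero scalar $f_j(-s)$, so this space vanishes for all $k$. If $J_j=0$, the cohomology of $K_s(R/J_j)$ is $\cc$, in degree $n$. By induction on $j$, the long exact sequences show that $H^k_s(M_j)=0$ for $k\neq n$, that $H^n_s(M_{j-1})\to H^n_s(M_j)$ is injective, and that $\dim H^n_s(M_N)=N$. The lemma follows, because cohomology commutes with increasing unions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sP$ be the perverse sheaf $\IC(\cc_X)[d]$, extended by zero to $G$. By Theorem \ref{RH}, $\sP\cong\DR(M)$ for a regular holonomic $D$-module $M$. Applying the same theorem on Zariski open subsets of $G$ shows that the support of $M$ is $X$. A finite set of generators of $M$ over $D$ spans a finitely generated $\sO$-module with the same support. The ideal $I$ of $X$ is the minimal prime of that support, hence an associated prime. So $I$ is the annihilator in $\sO$ of some $m\in M$.

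By Lemma \ref{independent}, $M$ contains $\MLdeg(X)$ elements which are linearly independent over $R$. Being finitely generated over $D$, it has countable dimension over $\cc$. By Lemma \ref{koszul}, there is $s\in\cc^n$ such that
\begin{equation}\label{bound}
H^k_s(M)=0\ \text{ for }k\neq n,\qquad\dim H^n_s(M)\geq\MLdeg(X).
\end{equation}

Let $M_s$ be the tensor product of $M$ with the rank one connection $(\sO,\,\mathrm{d}+\omega_s)$. This connection has logarithmic poles on $\pp^n$, so $M_s$ is again regular holonomic \cite[Chapter 6]{HTT}. We have $\DR(M_s)\cong\sP\otimes L$, where $L$ is the rank one local system spanned by the branches of $p_1^{-s_1}\cdots p_n^{-s_n}$. In the frame $e_i=dp_i/p_i$, the complex of global sections of $\Omega^\bullet_G\otimes M_s$ is exactly $K_s(M)$. Since $G$ is affine, Theorem \ref{RH} gives
$$
H^k_s(M)\cong\hh^{k-n}(G^{\an},\sP\otimes L).
$$
Finally, the Euler characteristic of an algebraically constructible complex depends only on the Euler characteristics of its stalks \cite[Theorem 4.1.22]{Di}, so tensoring with $L$ does not change it. Together with (\ref{bound}), this yields
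$$
(-1)^d\chi(\IC(\cc_X))=\chi(G,\sP)=\chi(G,\sP\otimes L)=\dim H^n_s(M)\geq\MLdeg(X).\qedhere
$$
\end{proof}

\section{Examples}

The first example makes Lemma \ref{independent} concrete. The second shows that Theorem \ref{main} can be a strict inequality.

\begin{example}
Let $X$ be a smooth irreducible hypersurface with ideal $(h)$. Then $M=\sO[1/h]/\sO$, and we can take for $m$ the class of $1/h$. In the notation of the proof of Lemma \ref{independent},
$$
\sum_j a_j(\theta)\Big(\frac{g_j}{h}\Big)=\frac{(-1)^r\,r!\sum_j b_j\big(\theta_1(h),\ldots,\theta_n(h)\big)\,g_j}{h^{r+1}}+\frac{g}{h^r}
$$
for some $g\in\sO$. The choice of the $g_j$ ensures that the first numerator does not vanish identically on $X$. So the lemma holds because the pole of highest order cannot cancel.
\end{example}

\begin{example}
Let $X\subset(\cc^*)^2$ be the cuspidal curve $(p_1-1)^3=(p_2-1)^2$. Its normalization $t\mapsto(1+t^2,1+t^3)$ is a homeomorphism from the complement of five points in $\cc$ onto $X$. Hence $-\chi(\IC(\cc_X))=4$. On the smooth locus $t\neq0$, the likelihood equation reads
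$$
2\lambda_1(1+t^3)+3\lambda_2\,t(1+t^2)=0.
$$
The two cubics in this pencil are coprime. So for generic $\lambda$ there are three simple roots, none of which is $0$ or one of the five deleted points. Thus $\MLdeg(X)=3$.
\end{example}

\end{document}
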